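# Counting the negative modes of oscillating bounces in all angular momentum sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that an oscillating bounce with $N$ nodes has $N$ homogeneous negative modes. We count the negative modes analytically, in every angular momentum sector and at arbitrary gravitational back-reaction. Every compact $N$-node bounce has at least $N$ homogeneous negative modes and exactly $N-1$ for each $l=1$ harmonic, hence at least $5N-4$ in total. In every positive double-well potential, the outermost $N$-node bounce has exactly $N$ homogeneous negative modes. For a class of potentials containing the symmetric quartic and the cosine, all $N$-node bounces do. No assumption is made on the sign of the kinetic factor $Q$.

## I. Introduction

The Euclidean theory of vacuum decay relies on the bounce having a single negative mode [1], and saddle points with more are not expected to describe tunnelling [2]. With gravity, the Coleman–De Luccia bounce [3] is accompanied by oscillating bounces, in which the scalar field crosses the top of the barrier $N$ times [4]. Their interpretation therefore depends on how many negative modes they have.

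Lavrelashvili [5] integrated the homogeneous fluctuation equation of [6] numerically for a quartic potential and found $N$ negative modes on the $N$-node bounce. Such a count had been anticipated in [7], and it was confirmed numerically in [8,9]. Dunne and Wang [8] also found negative modes with $l\ge2$, and left open the sector $l=1$, where their formalism does not apply. Battarra, Lavrelashvili and Lehners [10] later found numerical solutions in flat barriers with more than $N$ homogeneous negative modes. The rule is thus not universal, and to our knowledge no version of it has been proved for oscillating bounces with dynamical gravity.

These homogeneous calculations also require $Q=1-\kappa a^2\dot\varphi^2/6$ to be positive. A negative kinetic factor gives the reduced action an infinite tower of negative modes [11,12]. One can instead keep the conformal factor and count relative to it [13,14]. This was done for the Coleman–De Luccia bounce by Ivo at small back-reaction [15], and numerically in the homogeneous sector by Ookouchi [16].

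Here we carry out that count exactly. Let $n_l$ be the number of negative modes for each harmonic of degree $l$ on $S^3$. We prove three results.

1. For any potential and any compact bounce, one radial spectrum determines all the $n_l$, and
$$n_0\ge N,\qquad n_1=N-1,\qquad N-1\ge n_2\ge n_3\ge\cdots .$$
When $Q>0$, $n_0$ is the number computed in [5].
2. In any positive double well, the $N$-node bounce that starts closest to a given vacuum has $n_0=N$.
3. Under an explicit monotonicity condition on the potential, every $N$-node bounce has $n_0=N$.

Section II treats the background solutions and their existence. Section III reduces the quadratic action and proves the first result. Section IV proves the other two and applies them to the potential of [5].

## II. Bounce solutions

We consider a smooth potential $V$ and the action
$$S_E=\int d^4x\sqrt g\,\Big(-\frac{R}{2\kappa}+\frac12(\nabla\varphi)^2+V(\varphi)\Big).$$
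Rescaling $\varphi$ and $V$ sets $\kappa=2$ and only multiplies $S_E$ by a positive constant. We use these units wherever $\kappa$ is not displayed.

For $ds^2=d\sigma^2+a^2d\Omega_3^2$, put $h=\dot a/a$ and $\mathcal E=\frac12\dot\varphi^2-V$. The field equations give
$$\ddot\varphi+3h\dot\varphi=V_\varphi,\qquad \dot h=-h^2-\tfrac23(\dot\varphi^2+V)=-a^{-2}-\dot\varphi^2, \tag{1}$$
$$h^2=a^{-2}+\tfrac23\mathcal E,\qquad \dot{\mathcal E}=-3h\dot\varphi^2 . \tag{2}$$
At a regular pole $a=0$, $|\dot a|=1$ and $\dot\varphi=0$. The solution $\gamma_s$ that leaves a regular pole with $\varphi(0)=s$ is unique and depends smoothly on $s$, with $\varphi=s+\frac18V_\varphi(s)\sigma^2+\cdots$.

A *bounce* is a solution with nonconstant $\varphi$ joining two regular poles. By uniqueness, $V_\varphi\neq0$ at the poles and at the *turning points*, the interior zeros of $\dot\varphi$. The turning points are therefore simple and finite in number. They divide the bounce into $N$ monotonic *swings*.

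We call $V$ a *positive double well* if $V>0$ on $[\varphi_-,\varphi_+]$, where $\varphi_-<0<\varphi_+$, if $V_\varphi$ vanishes at $\varphi_\pm$ and $0$, and if $\varphi V_\varphi<0$ elsewhere in this interval. For such potentials we consider bounces inside $(\varphi_-,\varphi_+)$. Each swing crosses $\varphi=0$ once, so $N$ is the number of nodes. As usual, $\beta=|V_{\varphi\varphi}(0)|/H^2$ with $H^2=\kappa V(0)/3$.

In the rest of this section $V$ is a positive double well and $0<s<\varphi_+$. The other side follows by reflection. We need a precise form of the shooting argument of [4,10].

While $\varphi\in(\varphi_-,\varphi_+)$, we have $\ddot a\le-\frac23(\min V)\,a$, and $\frac{d}{d\sigma}(a^3\dot\varphi)=a^3V_\varphi$ is bounded. So within a finite time one of two things happens.

* The field reaches $\varphi_\pm$ with $a>0$, and then $\dot\varphi\ne0$ by uniqueness. We say that $\gamma_s$ *escapes*, and stop it there. Nearby solutions escape with the same number of turning points.
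* The scale factor tends to zero at some $\sigma_{\max}$, and $a^3\dot\varphi$ has a limit. A nonzero limit would give $|d\varphi/d\ln a|\to\sqrt3$ by (2), so $\varphi$ would be unbounded. Hence the limit is zero, $\dot\varphi=O(\sigma_{\max}-\sigma)$, and $\gamma_s$ is a bounce.

**Lemma 1.** *Let $\gamma_s$ be a bounce ending at $\varphi_e$, or the vacuum solution $s=\varphi_e=\varphi_+$. Given $\delta,\mathcal E_0>0$, there is a $\sigma_1$ close to $\sigma_{\max}$ with the following property. If $s'$ is near $s$ and $\gamma_{s'}$ reaches $|\varphi-\varphi_e|=\delta$ after $\sigma_1$, then $\mathcal E>\mathcal E_0$ from that moment on, and $\gamma_{s'}$ escapes without turning again.*

*Proof.* Choose $\sigma_1$ so that $h<-M$ and $|\varphi-\varphi_e|<\delta/2$ there. The same holds for $s'$ near $s$. Since $\dot h<-h^2$, a proper time of at most $1/M$ remains, and during it $\mathcal E$ does not decrease. To cover the distance $\delta/2$, the field must at some moment have speed at least $M\delta/2$. Afterwards $\mathcal E\ge M^2\delta^2/8-\max V$, which exceeds $\mathcal E_0$ for large $M$. Turning points and regular poles have $\mathcal E=-V<0$, so neither can follow. ∎

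Take $\delta$ small. Then $V_\varphi$ has a fixed sign within $\delta$ of the end value of a bounce, so at most one turning point can occur there after $\sigma_1$. Thus solutions near a $j$-node bounce have $j-1$ or $j$ turning points, and any bounce among them has $j$ nodes. Also, for $s$ near $\varphi_+$, the quantity $a^3\dot\varphi$ decreases strictly until $\varphi=\varphi_+-\delta$, so $\gamma_s$ escapes without turning.

**Lemma 2.** *If $\gamma_s$ has at least $N$ turning points, some larger value of $s$ gives an $N$-node bounce. In particular such a bounce exists if $N(N+3)<\beta$. Whenever $N$-node bounces with $s>0$ exist, one of them has the largest $s$.*

We call this last one the *outermost* $N$-node bounce.

*Proof.* The values of $s$ giving at least $N$ turning points form an open set with supremum $\bar s<\varphi_+$. The solution $\gamma_{\bar s}$ has fewer than $N$ turning points, but is a limit of solutions with at least $N$. It therefore does not escape, and by the preceding remarks it is a bounce with $N$ nodes.

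As $s\to0$, $\varphi/s$ tends to the regular solution $y$ of $\ddot y+3h\dot y=-\beta H^2y$ on the round sphere. The function $\dot y$ obeys the $l=1$ radial equation, whose eigenvalues are $j(j+3)H^2$, $j\ge1$. If $N(N+3)<\beta$, Sturm's theorem gives $\dot y$ at least $N$ simple interior zeros. So $\gamma_s$ has at least $N$ turning points for small $s$.

Finally, the same remarks show that the values of $s$ giving $N$-node bounces form a closed subset of $(0,\varphi_+)$ that stays away from $\varphi_+$. ∎

## III. Linear perturbations

In this section $V$ is arbitrary and the background is any bounce with $N$ swings.

### The counting rule

Fix a normalized scalar harmonic $Y$ on $S^3$ with $-\Delta Y=k^2Y$, and put
$$k^2=l(l+2),\qquad \mu=k^2-3 .$$
Let $\mathcal X$ be the space of perturbations of $(g,\varphi)$ in this sector, with the Sobolev $H^1$ norm. Let $\mathcal C\subset\mathcal X$ consist of the conformal perturbations $\delta g=2\psi g$, $\delta\varphi=0$. On $\mathcal C$,
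$$S^{(2)}=-\frac3\kappa\int d^4x\sqrt g\,\Big((\nabla\psi)^2-\frac{4\kappa}{3}V\psi^2\Big).$$
Call a subspace *negative* if $S^{(2)}\le-\epsilon\|\cdot\|_{H^1}^2$ on it for some $\epsilon>0$. The span $\mathcal C_*\subset\mathcal C$ of the Laplace eigenfunctions above a large cutoff is negative. Define
$$\nu_l=\max\{\dim D:\ \mathcal C_*\oplus D\text{ is negative}\}-\dim(\mathcal C/\mathcal C_*). \tag{3}$$
This is the number of negative modes minus the number of conformal modes, the bookkeeping used in [13,14]. Equation (3) involves no choice of gauge.

On a de Sitter vacuum, the conformal modes that fail to be negative are the constant and the five first harmonics of $S^4$ [13]. There $\nu_0=-2$, $\nu_1=-1$, and $\nu_l=0$ for $l\ge2$. The numbers of negative modes relative to the vacuum are therefore
$$n_0=\nu_0+2,\qquad n_1=\nu_1+1,\qquad n_l=\nu_l\quad(l\ge2).$$

The next lemma computes (3) and shows that it is independent of the cutoff. The Fredholm index is $\operatorname{ind}=\dim\ker-\dim\operatorname{coker}$.

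**Lemma 3.** *Let $(T,T_+):\mathcal X\to\mathcal Z_-\oplus\mathcal Z_+$ be a bounded map of Hilbert spaces with dense range. Suppose that $S^{(2)}[x]=-\|Tx\|^2+B[T_+x]$, where $B$ is a bounded nonnegative form, and that $T|_{\mathcal C}$ is Fredholm. Then (3) equals $-\operatorname{ind}T|_{\mathcal C}$.*

*Proof.* $T$ is injective on every negative subspace, so $\dim D\le d$, where $d$ is the codimension of $T\mathcal C_*$. Conversely, let $D_0=(T\mathcal C_*)^\perp\subset\mathcal Z_-$. The form $-\|\cdot\|^2+B$ is negative on $D_0$ and on the image of $\mathcal C_*$, and has no cross terms between them. Approximating a basis of $D_0$ by vectors in the range gives a negative space $\mathcal C_*\oplus D$ with $\dim D=d$. Finally, $d-\dim(\mathcal C/\mathcal C_*)=-\operatorname{ind}T|_{\mathcal C}$. ∎

### The quadratic action

Use conformal time $\eta\in\mathbb R$, with $'=d/d\eta$, $\mathcal H=a'/a$ and $w=\varphi'$. Integrals without a measure are over $\eta$. The background satisfies
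$$w'+2\mathcal Hw=a^2V_\varphi,\qquad \mathcal H'=\mathcal H^2-1-w^2,$$
$$w''=Ww,\qquad W=a^2V_{\varphi\varphi}+\frac{a''}{a}+3+3w^2 . \tag{4}$$
The function $w$ has $N-1$ simple zeros. As $\eta\to\pm\infty$, we have $a\asymp e^{-|\eta|}$, $|w|\asymp e^{-2|\eta|}$, $\mathcal H\to\mp1$ and $w'/w\to\mp2$. Moreover $W-4$, $\mathcal H'$ and $a''/a-1$ are $O(a^2)$.

Smooth perturbations vanishing near the poles are dense in $\mathcal X$, so $D$ in (3) may be taken to consist of them. A gauge transformation with the same support removes their shift and the trace-free part of their three-metric. It therefore suffices to consider
$$ds^2=a^2\big(e^{2A}d\eta^2+e^{2\psi}d\Omega_3^2\big),\qquad \varphi\to\varphi+\Phi ,$$
with $A,\psi,\Phi$ proportional to $Y$. This form includes $\mathcal C$. Up to total derivatives, the Lagrangian is $a^2$ times
$$e^{3\psi-A}\Big[\tfrac12(w+\Phi')^2-\tfrac32(\mathcal H+\psi')^2\Big]+\tfrac12e^{A+\psi}\Big[|\nabla\Phi|^2-3-2\nabla A\cdot\nabla\psi-|\nabla\psi|^2\Big]+a^2e^{A+3\psi}V .$$
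Expanding and using the background equations gives
$$2S^{(2)}=\int a^2\Big[-3(\psi'-\mathcal HA)^2+(\Phi'-wA)^2-\mu\psi(\psi+2A)-6w\psi'\Phi+2a^2V_\varphi A\Phi+(k^2+a^2V_{\varphi\varphi})\Phi^2\Big].$$

Introduce $\chi=a\Phi$, $v=-aA$ and $t=a(A+\psi)$, all in $H^1(\mathbb R)$, and
$$X=a(\psi'-\mathcal HA)+w\chi=v'+w\chi+t'-\mathcal Ht .$$
Completing the square in $X$ and integrating by parts once, we obtain
$$2S^{(2)}=F[\chi,v]+\mu\|(\chi,v)\|^2-\int(\mu t^2+3X^2), \tag{5}$$
where
$$F[\chi,v]=\int\big[(\chi'+wv)^2-2w'v\chi+W\chi^2\big],\qquad \|(\chi,v)\|^2=\int(\chi^2+v^2).$$
The form $F$ does not depend on $l$, and its coefficients are regular for either sign of $Q$.

### The radial spectrum

Let $\mathcal D$ be the Hilbert space of functions with $z'\in L^2$, with squared norm $\int(z'^2+w^2z^2)$. Its elements grow at most like $|\eta|^{1/2}$, and $C_c^\infty$ is dense in it. Multiplication by an exponentially decaying function is compact from $\mathcal D$ to $L^2$. Define two subspaces of $H^1\times L^2$:
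$$\mathcal K=\{(wz,-z'):z\in\mathcal D\},\qquad \mathcal P=\{(\chi,v):v'=-w\chi\}.$$
The space $\mathcal K$ lies in the kernel of $F$, since the bilinear form of $F$ on $(\chi,v)$ and $(wz,-z')$ equals $\int(\chi w'z)'=0$. The space $\mathcal P$ is the $L^2$-orthogonal complement of $\mathcal K$. The Riesz theorem in $\mathcal D$ gives a unique bounded decomposition
$$(\chi,v)=(\hat\chi,\hat v)+(wz,-z'),\qquad(\hat\chi,\hat v)\in\mathcal P,\qquad -z''+w^2z=v'+w\chi . \tag{6}$$

On $\mathcal P$ we have $\int w\chi=0$ and $v=-\int_{-\infty}^\eta w\chi$. Hence $F$ is $\int(\chi'^2+4\chi^2)$ plus a compact form, and $\|\cdot\|^2$ is $\int\chi^2$ plus a compact form. So $F$ defines a self-adjoint operator on the $L^2$ closure of $\mathcal P$. It is bounded below, and its spectrum below $4$ consists of discrete eigenvalues $\lambda_j$.

The eigenvalue equation also holds against variations in $\mathcal K$, so $v$ may be varied freely. Thus the eigenfunctions satisfy
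$$v'=-w\chi,\qquad w\chi'-w'\chi=(\lambda-w^2)v . \tag{7}$$
In terms of $v/w$, this is the equation for the Bardeen potential studied in [17,18]. That form of the equation is singular at the turning points, whereas $F$ is not.

**Lemma 4.** *Exactly $N-1$ of the $\lambda_j$ are negative, and none is zero.*

*Proof.* By (6), $F$ has the same number of negative directions on $\mathcal P$ as on $H^1\times L^2$. If $\chi$ has compact support away from the zeros of $w$, then
$$F=\int\Big(\chi'-\frac{w'}{w}\chi+wv\Big)^2\ge0 .$$
By density, $F\ge0$ whenever $\chi$ vanishes at those $N-1$ points. So there are at most $N-1$ negative directions.

For $v=0$, $F$ is the form of $-\partial_\eta^2+W$. This operator has the zero mode $w$, which has $N-1$ nodes, so it has $N-1$ negative eigenvalues.

If $\lambda=0$, (7) shows that $\chi$ vanishes at the zeros of $w$. Then $z=\chi/w$ is smooth and $z'=-v$. The eigenfunction lies in $\mathcal K\cap\mathcal P=\{0\}$. ∎

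### The index theorem

With $z$ from (6), set $\tau=t-z'-\mathcal Hz$. Then $X=\tau'-\mathcal H\tau-z$. Using $\mathcal H'=\mathcal H^2-1-w^2$, one finds the pointwise identity
$$z'^2+w^2z^2-t^2+X^2=\tau'^2+\Big(\frac{a''}{a}-1\Big)\tau^2-\big(\mathcal Hz^2+2\tau z+\mathcal H\tau^2\big)' . \tag{8}$$
For compactly supported $(\chi,v,t)$, the function $z$ tends to constants and $\tau+\mathcal Hz\to0$ at both ends. The last term of (8) then integrates to zero. Inserting (6) and (8) into (5) gives
$$2S^{(2)}=F[\hat\chi,\hat v]+\mu\|(\hat\chi,\hat v)\|^2+\mu\,\Theta[\tau]-k^2\int X^2, \tag{9}$$
$$\Theta[\tau]=\int\Big[\tau'^2+\Big(\frac{a''}{a}-1\Big)\tau^2\Big].$$

The map $(\chi,v,t)\mapsto\big((\hat\chi,\hat v),\tau,X\big)$ is bounded from $H^1(\mathbb R)^3$ to $\mathcal P\oplus\mathcal D\oplus L^2$, so (9) holds throughout. Its range is dense. Indeed, smooth compactly supported data are dense in the target, and they are reached by putting $z=\tau'-\mathcal H\tau-X$ and $t=\tau+z'+\mathcal Hz$.

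**Lemma 5.** *There is a $\Theta$-orthogonal splitting $\mathcal D=\mathbb R\tau_0\oplus\mathcal D_+$ with $\Theta[\tau_0]<0$ and $\Theta$ coercive on $\mathcal D_+$.*

*Proof.* $\Theta$ is the squared norm of $\mathcal D$ plus a compact form. It suffices to show that it has one negative direction and no kernel.

First, $\Theta[a]=-\int a^2<0$. If $\tau\in C_c^\infty$ and $\int a\tau=0$, then $\tau=-z'-\mathcal Hz$ for some $z\in C_c^\infty$. Equation (8) with $t=0$ gives $\Theta[\tau]\ge0$. By density, $\Theta\ge0$ on a hyperplane.

A function $\tau$ in the kernel solves $\tau''=(a''/a-1)\tau$ and is bounded. Then $y=\tau'-\mathcal H\tau$ is bounded and obeys $y'+\mathcal Hy=-\tau$ and $y''=w^2y$. So $y^2$ is convex and bounded, which forces $y=0$ and $\tau=0$. ∎

**Theorem 1.** *For every bounce with $N$ swings,*
$$n_0=1+\#\{j:\lambda_j<3\},\qquad n_l=\#\{j:\lambda_j<3-l(l+2)\}\quad(l\ge1). \tag{10}$$
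*The transverse vector and tensor sectors have no negative modes. Consequently $n_0\ge N$, $n_1=N-1\ge n_2\ge n_3\ge\cdots$, and*
$$5N-4\le\sum_l(l+1)^2n_l<\infty .$$
*If $Q>0$ everywhere, $n_0$ is the number of bound states of the Schrödinger operator of [5].*

*Proof.* On $\mathcal C$ we have $(\chi,v,t)=(0,-u,2u)$ with $u=a\psi$. By Hardy's inequality, the norm of $\mathcal C$ is equivalent to the $H^1(\mathbb R)$ norm of $u$. We need two Fredholm indices.

The first is that of $u\mapsto X=u'-2\mathcal Hu$. Since $\mathcal H\to\mp1$ as $\eta\to\pm\infty$, this map from $H^1$ to $L^2$ is onto, with kernel spanned by $a^2$. Its index is $1$.

The second is that of $u\mapsto\tau$. By (6),
$$z'=u+\hat v,\qquad \hat v'=w^2z,\qquad \tau=(z'-\mathcal Hz)-2\hat v .$$
The map $u\mapsto\hat v$ is compact in $H^1$, so $u\mapsto z'$ has index $0$. Differentiation maps $\mathcal D_1=\{z\in\mathcal D:z'\in H^1\}$ onto $H^1$, with the constants as kernel. Hence $u\mapsto z\in\mathcal D_1$ has index $-1$.

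Next, $z\mapsto z'-\mathcal Hz$ maps $\mathcal D_1$ onto $\mathcal D$, with kernel spanned by $a$. To see that it is onto, take $\tau\in\mathcal D$ and $z=a\int_0^\eta\tau/a$. This $z$ grows at most like $|\eta|^{1/2}$. Its derivative solves $y'-\mathcal Hy=\tau'+\mathcal H'z\in L^2$, and so lies in $H^1$. Composing the two maps and discarding the compact term, $u\mapsto\tau$ has index $0$.

Let $E_l\subset\mathcal P$ be spanned by the eigenfunctions with $\lambda_j<-\mu$, and put $d_l=\dim E_l$. Apply Lemma 3 to (9), with $\mathcal Z_-$ the negative part of that form:

| sector | $\mathcal Z_-$ | Fredholm index of $T$ on $\mathcal C$ | $n_l$ |
|---|---|---|---|
| $l=0$ ($\mu=-3$, $k=0$) | $E_0\oplus\mathcal D_+$ | $0+1-d_0$ | $d_0+1$ |
| $l=1$ ($\mu=0$) | $E_1\oplus L^2$ | $1-d_1$ | $d_1$ |
| $l\ge2$ ($\mu>0$) | $E_l\oplus\mathbb R\tau_0\oplus L^2$ | $1-1-d_l$ | $d_l$ |

This proves (10). The consequences follow from Lemma 4 and the lower bound on the spectrum.

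The remaining sectors contain no conformal modes and have their standard actions [17]. A transverse vector perturbation is gauge equivalent to a pure shift $B_i$, with Lagrangian proportional to $a^2|\nabla_{(i}B_{j)}|^2$. A transverse traceless tensor $f_{ij}$ has Lagrangian proportional to $a^2(|f'|^2+|\nabla f|^2+2|f|^2)$. Both are nonnegative.

Finally, suppose that $Q=1-w^2/3>0$. Maximizing $F-3\|\cdot\|^2$ over $v$ and substituting $\chi=\sqrt Q\,q$ gives
$$\int\Big[\chi'^2+(W-3)\chi^2+\frac{(w\chi'-w'\chi)^2}{3Q}\Big]=\int\Big[q'^2+\Big(\frac WQ+\frac{w'^2}{Q^2}-3Q\Big)q^2\Big]. \tag{11}$$
With $W=a^2V_{\varphi\varphi}+2\mathcal H^2+8-6Q$ and $w'=a^2V_\varphi-2\mathcal Hw$, this is the quadratic action of [5].

Apply Lemma 3 to $F-3\|\cdot\|^2$ on $H^1\times L^2$, taking $\mathcal C=\mathcal C_*=\{\chi=0\}$. Then (3) is the number of negative modes of (11). Now $\mathcal Z_-=E_0\oplus\mathcal K$, and $v\mapsto z\in\mathcal D$ has index $-1$ by the same argument as above. The number is therefore $d_0+1=n_0$. ∎

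## IV. Exact results for the homogeneous modes

By Theorem 1 and Lemma 4, $n_0=N$ precisely when no $\lambda_j$ lies in $(0,3)$. We establish this in two settings.

**Theorem 2.** *In any positive double well, the outermost $N$-node bounce on either side of the barrier has exactly $N$ homogeneous negative modes. Such a bounce exists on both sides for every $N$ with $N(N+3)<\beta$.*

*Proof.* Existence is Lemma 2. Let $\gamma_*$ be the outermost bounce, starting at $s_*>0$. By Lemma 2, every $\gamma_s$ with $s>s_*$ has at most $N-1$ turning points. We show by a sweeping argument that these solutions surround $\gamma_*$ in the phase plane, and deduce that (7) has a positive solution at $\lambda=3$.

*Step 1: ordering.* Let $p_0=s_*,p_1,\dots,p_N$ be the values of $\varphi$ at the poles and turning points of $\gamma_*$. Let $I_i$ be the closed interval between $p_{i-1}$ and $p_i$, and let $\mathcal E_i(\varphi)$ be the energy along the $i$th swing. (Up to sign, this is Espinosa's tunnelling potential [19], taken one swing at a time.)

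Say that $\gamma_s$ *surrounds* $\gamma_*$ if, on its $i$th swing including the endpoints, $\mathcal E>\mathcal E_i(\varphi)$ whenever $\varphi\in I_i$. In that case its $i$th turning value or end value lies strictly beyond $p_i$. Let $\mathcal O$ be the set of $s\in(s_*,\varphi_+)$ for which $\gamma_s$ surrounds $\gamma_*$.

The set $\mathcal O$ contains all $s$ near $\varphi_+$, by Lemma 1 with $\delta<\varphi_+-s_*$ and $\mathcal E_0>\max_{i,\varphi}\mathcal E_i(\varphi)$.

It is open. Near an escaping solution this follows from continuous dependence. Near a $j$-node bounce, use continuous dependence up to $\sigma_1$ and Lemma 1 afterwards, with the same $\mathcal E_0$ and $\delta<|\varphi_e|-|p_j|$.

It is also closed in $(s_*,\varphi_+)$. A limit $\gamma_s$ satisfies $\mathcal E\ge\mathcal E_i$, and we must exclude equality.

Suppose equality holds at an interior point of $I_i$. There the two solutions have the same $\varphi$ and the same $\dot\varphi\ne0$. Their graphs $\mathcal E(\varphi)$ are tangent, and $d\mathcal E/d\varphi=-3h\dot\varphi$, so they have the same $h$. By (1) they coincide, contradicting $s>s_*$.

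Suppose equality holds at $p=p_i$ with $i\ge1$. Then $\gamma_s$ turns or ends at $p$. Put $x=|\varphi-p|$. Integrating (2) gives
$$\mathcal E+V(p)=\begin{cases}\pm c\,h_0\,x^{3/2}+O(x^2)&\text{near a turning point with }h=h_0,\\[2pt]-\frac34|V_\varphi(p)|\,x+o(x)&\text{near a pole.}\end{cases}$$
Here $c>0$ depends only on $p$, and the two signs refer to the incoming and outgoing swings.

If $i<N$, then $\gamma_*$ turns at $p$. A pole of $\gamma_s$ there would violate the weak inequality on the incoming swing. A turning point with a different $h_0$ would violate it on one of the two swings. So $h_0$ is the same and the solutions coincide. If $i=N$, then $\gamma_s$ cannot turn for an $N$th time. It ends at a regular pole with the same field value as $\gamma_*$, and again they coincide.

Hence $\mathcal O=(s_*,\varphi_+)$.

*Step 2: a positive solution.* Let $\delta$ now denote $\partial/\partial s$ at $s_*$ with $\sigma$ fixed. The variation of a quantity $f$ at fixed $\varphi$ is $\bar\delta f=\delta f-\dot f\,\delta\varphi/\dot\varphi$. Define
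$$v_*=\tfrac13a^3\,\bar\delta\mathcal E=\tfrac13a^3(\delta\mathcal E+3h\dot\varphi\,\delta\varphi),\qquad \chi_*=a^3\dot\varphi\,\bar\delta h=a^3(\dot\varphi\,\delta h-\dot h\,\delta\varphi).$$
Both are smooth between the poles. Vary the equations $d\mathcal E/d\varphi=-3h\dot\varphi$ and $dh/d\varphi=\dot h/\dot\varphi$, using (1) and $\dot\varphi^2=2(\mathcal E+V)$. This gives
$$\frac{d}{d\sigma}(a^3\bar\delta\mathcal E)=-3a^3\dot\varphi^2\,\bar\delta h,\qquad \frac{d}{d\sigma}(a^2\bar\delta h)=a^2\Big(\frac1{w^2}-\frac13\Big)\bar\delta\mathcal E .$$
These are equations (7) for $(\chi_*,v_*)$ with $\lambda=3$.

Step 1 gives $v_*\ge0$. It is not identically zero, because $\bar\delta\mathcal E\to-V_\varphi(s_*)/4>0$ at the first pole.

In fact $v_*>0$. At a zero of $v_*$ with $w\ne0$, we have $v_*'=0$, and (7) gives $\chi_*=\chi_*'=0$. At a zero with $w=0$, (7) gives $\chi_*=0$. Then $v_*'=v_*''=0$, and $v_*\ge0$ forces $v_*'''=-2w'\chi_*'$ to vanish. But (7) implies the regular linear system
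$$v'=-w\chi,\qquad \chi''=(W-\lambda+w^2)\chi-2w'v ,$$
so in either case the solution would vanish identically.

*Step 3: no eigenvalue in $(0,3)$.* Suppose $(\chi,v)\in\mathcal P$ is an eigenfunction with $0<\lambda<3$. Put
$$y=\frac{\chi_*}{v_*},\qquad G=\frac vw\Big(yv-\frac3\lambda\chi\Big).$$
At a zero of $w$, (7) gives $y=-3/w'$ and $\chi=-\lambda v/w'$. The bracket vanishes there, so $G$ is smooth on $\mathbb R$. From (7),
$$\Big(\frac yw\Big)'=\frac3{w^2}-1+y^2,\qquad\Big(\frac{\chi v}{w}\Big)'=\Big(\frac\lambda{w^2}-1\Big)v^2-\chi^2 .$$
Therefore
$$G'=(\chi-yv)^2+\Big(\frac3\lambda-1\Big)(\chi^2+v^2). \tag{12}$$

At both ends $\chi\to0$, and so $v/w\to0$. The function $r=v_*'/v_*=-wy$ obeys
$$r'=-r^2+2\frac{w'}{w}r+w^2-3 .$$
Near each end the coefficients are bounded. A solution of such a Riccati equation that exists on a half-line is bounded. Hence $G=-r(v/w)^2-3\chi v/(\lambda w)$ tends to zero at both ends. This contradicts (12), whose right side has a positive integral. ∎

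**Theorem 3.** *Let $V$ be a positive double well such that*
$$\frac{V_\varphi(\varphi)}{\sinh\big(\sqrt{3\kappa/2}\,\varphi\big)}$$
*is nondecreasing in $|\varphi|$ on each side of the barrier. Then every $N$-node bounce has exactly $N$ homogeneous negative modes.*

*Proof.* The form $F-3\|\cdot\|^2$ is negative definite on $E_0\oplus\mathcal K$. For each $(\hat\chi,\hat v)\in E_0$, the equation $z'=\hat v$ has a one-parameter family of solutions in $\mathcal D$. So the elements of $E_0\oplus\mathcal K$ with $v=0$ form a space of dimension $d_0+1=n_0$. On it the form equals $\int[\chi'^2+(W-3)\chi^2]$. Thus $L=-\partial_\eta^2+W-3$ has at least $n_0$ negative eigenvalues.

Let $f=\sinh(\sqrt3\varphi)$, so that $f_{\varphi\varphi}=3f$. By (4),
$$L(af)=a^3(fV_{\varphi\varphi}-f_\varphi V_\varphi)+aw^2(3f-f_{\varphi\varphi})=P\,af,\qquad P=a^2f\,\partial_\varphi(V_\varphi/f).$$
The function $P$ is smooth because $V_\varphi(0)=0$, and it is nonnegative by hypothesis. Now $af$ is a normalizable zero mode of $L-P$ with $N$ nodes, so $L-P$ has exactly $N$ negative eigenvalues. Since $L\ge L-P$, we obtain $n_0\le N$. Theorem 1 gives the reverse inequality. ∎

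The hypothesis of Theorem 3 holds for every $\kappa$ if $V_\varphi/\varphi$ is nondecreasing in $|\varphi|$. This covers the positive symmetric quartic double well studied numerically in [9], and positive cosine potentials.

As an asymmetric example, take the quartic potential of [5], which is a positive double well with $\beta=70.03$. For each $N\le7$ and each side of the barrier, Theorem 2 provides an $N$-node bounce with exactly $N$ homogeneous negative modes. By Theorem 1, no $N$-node bounce has fewer. A three-node bounce also has eight negative modes with $l=1$, and so at least eleven in all. The counts tabulated in [8] for $N=3$ and $N=5$ satisfy $N-1\ge n_2\ge n_3\ge\cdots$, as Theorem 1 requires.

In summary, the rule of [5] holds as a lower bound for all compact bounces. It holds as an equality for the outermost bounces of every positive double well, and for all bounces under the condition of Theorem 3. For other bounces, (10) gives the excess as the number of eigenvalues in $(0,3)$, and the numerical examples of [10] indicate that it can be nonzero. We have not addressed the choice of integration contour for the gravitational path integral. In the count (3), however, every bounce with $N\ge2$ has at least six negative modes, so none meets the single-negative-mode criterion for vacuum decay.
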